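\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Short proofs on universal quadratic forms]{On indefinite and potentially universal quadratic forms: short proofs of the theorems of Xu and Zhang}
\author{Claude}
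\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang proved that the local-global principle for universality over a number field fails for binary forms exactly when the class number exceeds one, and for ternary forms exactly when it is even. The counterexamples make up finitely many classes in the first case and infinitely many in the second. We give a short proof that needs no spinor genera, no theory of spinor exceptions and no structure theory of dyadic lattices.

We also shorten the proof of their theorem that a form in at least two variables is potentially universal as soon as it potentially represents $1$.
\end{abstract}

\maketitle

\section{Introduction}

The study of indefinite quadratic forms that represent every integer goes back to Dickson \cite{Di} and his school. Over $\mathbb Z$ this property can be tested one prime at a time. Over a number field it cannot: Estes and Hsia \cite{EH} found imaginary quadratic fields over which a sum of three squares represents all integers in every completion and still misses some global integer. Xu and Zhang \cite[Theorem 1.1]{XZ} showed that the class number alone decides whether a field has binary or ternary forms of this kind.

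\begin{thm}[Xu--Zhang]\label{main}
Let $k$ be a number field with class number $h$.

(1) Some binary integral quadratic form over $k$ is locally universal but not universal if and only if $h>1$. Such forms lie in finitely many classes.

(2) Some ternary integral quadratic form over $k$ is locally universal but not universal if and only if $h$ is even. When $h$ is even, there are infinitely many classes of such forms.
\end{thm}

In \cite{XZ}, part (1) rests on a classification of local universal lattices, which at dyadic primes uses calculations of integral spinor norms such as those of Hsia \cite{Hs}. For odd $h$, part (2) comes from counting spinor genera and from the theorem that an indefinite spinor genus of rank at least three is a single class. For even $h$, it comes from Schulze-Pillot's criterion for spinor exceptions \cite{SP}, the determination of relative spinor norms at all primes, a theorem of Hsia, Shao and Xu \cite{HSX}, and Chebotarev's theorem. Since then, Beli \cite{Be} has completed the dyadic classification, and He, Hu and Xu \cite{HHX} have treated classic forms and the representation of forms by forms. He \cite{He} has extended the case of odd $h$ to ADC lattices, again by means of spinor norms.

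The proof given here uses none of these tools. Its local part treats dyadic and non-dyadic primes alike. Apart from basic algebraic number theory, we quote three textbook theorems, all of which also underlie the original proof.

\begin{itemize}
\item[(A)] An element of $k$ that is a square in almost all completions is a square in $k$ \cite[65:15]{OM}.
\item[(B)] A ternary quadratic space over $k$ that is isotropic over all completions is isotropic over $k$ \cite[66:1]{OM}.
\item[(C)] For every non-trivial homomorphism $\chi$ from the ideal class group of $k$ to $\{\pm1\}$, there is a quadratic extension of $k$ in which a prime ideal $\fp$ splits if and only if $\chi(\fp)=1$. It is the subfield of the Hilbert class field corresponding to $\ker\chi$ \cite[Chapter VI, \S\S6--7]{Neu}.
\end{itemize}

\begin{rem}
The counterexamples below are essentially those of \cite{XZ}; only their verification is different. It is a classical device to exclude an integral solution by factoring and applying reciprocity, and a general form of it is in \cite[\S5.8 and \S8]{CTX}. For odd $h$ we keep the idea behind \cite[Proposition 3.2]{XZ} that vectors of unit length give integral reflections. We prove isotropy first, so that the approximation argument of Eichler and Kneser reduces to the standard one with elementary $2\times2$ matrices, which we give in full.
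\end{rem}

The second theorem of Xu and Zhang \cite[Theorem 1.4]{XZ} concerns extensions of the ground field.

\begin{defi}
A quadratic form over $k$ \emph{potentially represents} $\alpha$ if it represents $\alpha$ over the integers of some finite extension of $k$. It is \emph{potentially universal} if one finite extension serves for all integers $\alpha$ of $k$ at once.
\end{defi}

\begin{thm}[Xu--Zhang]\label{main2}
An integral quadratic form over $k$ in at least two variables is potentially universal if and only if it potentially represents $1$.
\end{thm}

Here we follow the outline of \cite[\S4]{XZ}. A trinomial replaces the linear system used there, and neither the principal ideal theorem nor Dirichlet's unit theorem is needed.

We write $\fo_F$ for the ring of integers of a number field $F$, and $\fo=\fo_k$. The completion of $k$ at a prime $v$ is $k_v$. For finite $v$, the valuation ring is $\fo_v$, a uniformizer is $\pi_v$, and the corresponding prime ideal of $\fo$ is $\fp_v$. As in \cite{XZ}, all forms and quadratic spaces $(V,Q)$ are non-degenerate. We put
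$$b(x,y)=Q(x+y)-Q(x)-Q(y),$$
so that $b$ is integral on any module on which $Q$ is integral. A lattice on $V$ is a finitely generated $\fo$-submodule $L$ spanning $V$, and $V_v$, $L_v$ denote completions. Two lattices on $V$ have the same completion at almost all finite $v$, and a vector of $V$ lies in $L$ if it lies in $L_v$ for all finite $v$. Integral forms, meaning forms with integral coefficients as polynomials, correspond to free lattices with $Q(L)\subseteq\fo$. Classes are isometry classes.

In \S2 we draw three consequences from local universality. Theorem \ref{main} is proved in \S3. Theorem \ref{main2} is proved in \S4, which can be read independently.

\section{Consequences of local universality}

\begin{defi}
A lattice $L$ on $V$ is \emph{universal} if $Q(L)=\fo$. It is \emph{locally universal} if $Q(L_v)=\fo_v$ for all finite $v$ and $Q(V_v)=k_v$ for all archimedean $v$.
\end{defi}

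In particular, a locally universal lattice is integral and indefinite. The ternary case of the first lemma goes back to Dickson, and the idea of proving it over a field to Albert \cite{Al}; compare \cite[Theorem 2.3]{HHX}.

\begin{lem}\label{iso}
If $L$ is a locally universal lattice on $V$ and $\dim V=2$ or $3$, then $V$ is isotropic.
\end{lem}

\begin{proof}
Suppose $\dim V=2$ and write $Q=c(x^2-\delta y^2)$. Let $v$ be a finite prime at which $2$, $c$ and $\delta$ are units. Rescaling a vector with $Q$-value $\pi_v$, we find $x,y\in\fo_v$, at least one of them a unit, such that $\ord_v(x^2-\delta y^2)$ is odd and hence positive. Then $y$ is a unit and $\delta\equiv(x/y)^2 \bmod \pi_v$. By Hensel's lemma $\delta$ is a square in $k_v$. By (A) it is a square in $k$.

Suppose $\dim V=3$. For every $v$, the space $V_v$ represents all of $k_v$, so $V_v\cong\langle-\det V\rangle\perp W$ for some plane $W$. This plane has determinant $-1$ modulo squares and is therefore isotropic. Now apply (B).
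\end{proof}

\subsection{Rank two}

An isotropic plane is isometric to $k^2$ with $Q(x,y)=xy$.

\begin{lem}\label{loc2}
Let $v$ be finite and let $N$ be an $\fo_v$-lattice on $(k_v^2,xy)$ with $Q(N)=\fo_v$. Then $N=s\fo_v\oplus s^{-1}\fo_v$ for some $s\in k_v^\times$.
\end{lem}

\begin{proof}
Since $N$ represents $1$, it contains a vector $(s,s^{-1})$. After applying the isometry $(x,y)\mapsto(s^{-1}x,sy)$, we may assume $(1,1)\in N$. For any $(x,y)\in N$, both $xy$ and $x+y=b((x,y),(1,1))$ lie in $\fo_v$. Thus $x$ and $y$ are roots of a monic polynomial over $\fo_v$, and $N\subseteq\fo_v^2$.

Now take $(x,y)\in N$ with $xy=\pi_v$. Exactly one of $x,y$ is a unit, so $x-y$ is a unit. Hence $(1,1)$ and $(x,y)$ generate $\fo_v^2$.
\end{proof}

\subsection{Rank three}

An isotropic ternary space is the orthogonal sum of a hyperbolic plane and a line $\langle-d\rangle$ with $d\in k^\times$. It can therefore be identified with
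\begin{equation}\label{model}
V=\left\{X=\begin{pmatrix}z&x\\y&-z\end{pmatrix}:\ x,y,z\in k\right\},\qquad Q(X)=d\det X=-dxy-dz^2 .
\end{equation}
Conjugation by $\GL_2$ preserves $Q$. For $Y\in V_v$ one has $Y^2=-d^{-1}Q(Y)I$, and polarization gives $YZ+ZY=-d^{-1}b(Y,Z)I$. If $Q(Y)\ne0$, multiplying on the right by $Y^{-1}=-dQ(Y)^{-1}Y$ yields
\begin{equation}\label{refl}
YZY^{-1}=\frac{b(Y,Z)}{Q(Y)}\,Y-Z\qquad\text{for all } Z\in V_v .
\end{equation}

\begin{lem}\label{loc3}
Let $V$ be as in \eqref{model}, let $v$ be finite, and let $N$ be an $\fo_v$-lattice on $V_v$ with $Q(N)=\fo_v$. For $X\in V_v$ with $0\ne Q(X)\in\fo_v$, put
$$D=\{\det g:\ g\in\GL_2(k_v),\ gXg^{-1}\in N\}.$$
Then $D$ is non-empty, and whether $t\in k_v^\times$ belongs to $D$ depends only on the parity of $\ord_v(t)$.
\end{lem}

\begin{proof}
Choose $X'\in N$ with $Q(X')=Q(X)$. The $2\times2$ matrices $X$ and $X'$ are non-scalar and have the same characteristic polynomial. Hence they are conjugate, and $D\neq\emptyset$.

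Multiplying $g$ by scalars shows that $c^2D\subseteq D$ for all $c\in k_v^\times$. For $\varepsilon\in\fo_v^\times$, choose $Y\in N$ with $Q(Y)=\varepsilon$. Then $YNY^{-1}\subseteq N$ by \eqref{refl}, and replacing $g$ by $Yg$ shows that $(\varepsilon/d)D\subseteq D$. This holds in particular for $\varepsilon=1$. Since $\varepsilon=(\varepsilon/d)(1/d)d^2$, we get $\varepsilon D\subseteq D$. So $D$ is stable under $\fo_v^\times(k_v^\times)^2$, the group of elements of even order.
\end{proof}

\section{Binary and ternary universal forms over number fields}

For a non-zero fractional ideal $\fa$, consider the lattice
$$H(\fa)=\fa\oplus\fa^{-1}\subset k^2,\qquad Q(x,y)=xy.$$
It is free, because its Steinitz class is that of $\fa\fa^{-1}=\fo$. It is locally universal, because its completion at each finite $v$ is isometric to $(\fo_v^2,xy)$. If $(x,y)\in H(\fa)$ and $xy\ne0$, then
\begin{equation}\label{factor}
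xy\,\fo=(x\fa^{-1})(y\fa)
\end{equation}
is a product of integral ideals. Thus \emph{every non-zero value of $H(\fa)$ is divisible by an integral ideal in the class of $\fa$}. This observation gives the counterexamples in both ranks.

\begin{prop}\label{binary}
Every locally universal binary lattice is isometric to some $H(\fa)$. The class of $H(\fa)$ depends only on the ideal class of $\fa$, and $H(\fa)$ is universal if and only if $\fa$ is principal.
\end{prop}

\begin{proof}
By Lemma \ref{iso}, we may assume that the given lattice $L$ lies on $(k^2,xy)$. Let $\fa$ be its projection to the first coordinate. Lemma \ref{loc2} gives $L_v=H(\fa)_v$ for all finite $v$, so $L=H(\fa)$.

For $c\in k^\times$, the isometry $(x,y)\mapsto(cx,c^{-1}y)$ carries $H(\fa)$ onto $H(c\fa)$. The lattice $H(\fo)$ is clearly universal. Conversely, if $H(\fa)$ represents $1$, then \eqref{factor} gives $y\fa=\fo$, so $\fa$ is principal.
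\end{proof}

The maps $(x,y)\mapsto(cx,c^{-1}y)$ are the only isometries of determinant $1$. Hence the proper classes of the $H(\fa)$ correspond bijectively to the ideal classes, as stated in \cite[Theorem 3.5]{XZ}.

\begin{prop}\label{even}
If $h$ is even, there are infinitely many classes of free ternary lattices that are locally universal and do not represent $1$.
\end{prop}

\begin{proof}
Choose a non-trivial homomorphism $\chi:\Pic(\fo)\to\{\pm1\}$ and an ideal $\fa$ with $\chi(\fa)=-1$. Let $k(\sqrt a)$, with $a\in\fo$, be the quadratic extension given by (C). For $n=1,2,\dots$ put
$$M_n=\fa\oplus\fa^{-1}\oplus\fo,\qquad Q(x,y,z)=xy+4an^2z^2 .$$
These lattices are free and integral. They contain $H(\fa)$, so they are locally universal. The determinant of $b$ on $M_n$ generates the ideal $8an^2\fo$, so no two of them are isometric.

Suppose that $Q(x,y,z)=1$ with $(x,y,z)\in M_n$. Then
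$$xy=1-a(2nz)^2,$$
which is non-zero because $a$ is not a square. If a prime ideal $\fp$ divides $xy$, then $a(2nz)^2\equiv1\bmod\fp$. Hence $\fp\nmid2a$ and $a$ is a square modulo $\fp$. So $\fp$ splits in $k(\sqrt a)$, and $\chi(\fp)=1$. It follows that $\chi$ is trivial on every integral ideal dividing $xy$. By \eqref{factor}, one of these ideals is in the class of $\fa$, which contradicts $\chi(\fa)=-1$.
\end{proof}

\begin{prop}\label{odd}
If $h$ is odd, every locally universal ternary lattice $L$ is universal.
\end{prop}

\begin{proof}
By Lemma \ref{iso}, we may assume that $L$ lies on the space \eqref{model}. Let $0\neq\alpha\in\fo$ and put $X=\left(\begin{smallmatrix}0&-\alpha/d\\1&0\end{smallmatrix}\right)$, so that $Q(X)=\alpha$. It suffices to conjugate $X$ into $L$.

We first choose the determinant of the conjugating matrix. For finite $v$, let $D_v$ be the set attached to $X$ and $L_v$ in Lemma \ref{loc3}. For almost all $v$ we have $X\in L_v$, and so $1\in D_v$. Let $\fc$ be the product of the $\fp_v$ with $1\notin D_v$, and write $\fc^h=t\fo$. If $1\in D_v$, then $\ord_v(t)=0$. If $1\notin D_v$, then $D_v$ is the set of elements of odd order, and $\ord_v(t)=h$ is odd. By Lemma \ref{loc3}, $t\in D_v$ in both cases.

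Put $g_0=\mathrm{diag}(t,1)$ and $X_0=g_0Xg_0^{-1}$. Every matrix of determinant $t$ lies in $\SL_2(k_v)g_0$, so the open set
$$U_v=\{g\in\SL_2(k_v):\ gX_0g^{-1}\in L_v\}$$
is non-empty for every finite $v$. Choose a positive integer $m$ such that $X_0\in L_v=V_v\cap M_2(\fo_v)$ for all finite $v\nmid m$, where $M_2$ here denotes the ring of $2\times 2$ matrices. Then $\SL_2(\fo[1/m])\subseteq U_v$ for these $v$.

By the Chinese remainder theorem, $\fo[1/m]$ is dense in $\prod_{v\mid m}k_v$. Hence the closure of $\SL_2(\fo[1/m])$ in $\prod_{v\mid m}\SL_2(k_v)$ is a subgroup containing all the matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$ of each factor. These matrices generate $\SL_2$ over any field, so the closure is the whole product. Therefore some $g\in\SL_2(\fo[1/m])$ also lies in $U_v$ for all $v\mid m$. The vector $gX_0g^{-1}\in V$ then lies in every $L_v$, hence in $L$, and $Q(gX_0g^{-1})=\alpha$.
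\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{binary}, since the lattices $H(\fa)$ are free and the class group is finite. Part (2) follows from Propositions \ref{even} and \ref{odd}.
\end{proof}

\begin{exam}
The field $k=\mathbb Q(\sqrt{-5})$ has class number $2$ and Hilbert class field $k(\sqrt{-1})$. Take $a=-1$ and $\fa=(2,1+\sqrt{-5})$. The vectors $(1+\sqrt{-5},\,1)$ and $(2,\,\frac{1-\sqrt{-5}}2)$ form a basis of $H(\fa)$. Thus
$$(1+\sqrt{-5})x^2+5xy+(1-\sqrt{-5})y^2-4n^2z^2$$
is locally universal and misses $1$ for every $n\ge1$. These forms appear in \cite[Example 3.8]{XZ} for certain primes $n$.
\end{exam}

\section{Potentially universal forms}

The following lemma is in \cite[Lemma 4.2]{XZ}. It expresses the older fact that the ring of all algebraic integers has stable range one; see \cite{Da} and \cite{Va}.

\begin{lem}\label{unit}
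Let $F$ be a number field and let $\gamma,m\in\fo_F$ be coprime, with $m\ne0$. Then $\gamma-m\theta$ is a unit for some algebraic integer $\theta$.
\end{lem}

\begin{proof}
Choose $n\ge2$ with $\gamma^n\equiv1\bmod m$. As $\gamma^{n-1}$ and $m^{n-1}$ are coprime, there are $\lambda,\mu\in\fo_F$ with $(\gamma^n-1)/m=\lambda\gamma^{n-1}+\mu m^{n-1}$. Let $\theta$ be a root of $T^n-\lambda T^{n-1}-\mu$. In $\fo_F[\theta]$ we have
$$1=\gamma^n-\lambda m\gamma^{n-1}-\mu m^n\equiv m^n(\theta^n-\lambda\theta^{n-1}-\mu)=0\pmod{\gamma-m\theta},$$
so $\gamma-m\theta$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Necessity is clear. For sufficiency, let $L$ be any lattice of rank at least $2$ that potentially represents $1$. Potential universality over a finite extension of $k$ implies potential universality over $k$, so we are free to enlarge $k$. We may thus assume that $Q(x)=1$ for some $x\in L$. By non-degeneracy there is $y\in L$ orthogonal to $x$ with $0\ne Q(y)\in\fo$. After a further extension, $Q(y)=-r^2$ with $r\in\fo$. Putting $m=2r$, we have
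$$Q\big((s+rt)x+ty\big)=s(s+mt).$$
It remains to show that the form $s(s+mt)$ is potentially universal.

Let $h$ be the class number of the enlarged field $k$. For each prime ideal $\fp\mid m$, let $\beta_\fp$ be a $2h$-th root of a generator of $\fp^h$. Let $F$ be the field generated over $k$ by these roots, so that $\fp\fo_F=\beta_\fp^2\fo_F$. Apply Lemma \ref{unit} to a set of representatives of the finite group $(\fo_F/m\fo_F)^\times$, and call the resulting units $u_1,\dots,u_l$. We claim that $K=F(\sqrt{u_1},\dots,\sqrt{u_l})$ serves for all $\alpha\in\fo$.

For $\alpha\neq0$, put $\beta=\prod_{\fp\mid m}\beta_\fp^{\ord_\fp(\alpha)}$. Then $\alpha/\beta^2$ lies in $\fo_F$ and is coprime to $m$. Hence $\alpha/\beta^2=u_i+m\tau$ for some $i$ and some $\tau\in\fo_K$. The elements $s=\beta\sqrt{u_i}$ and $t=\beta\tau/\sqrt{u_i}$ lie in $\fo_K$, and
$$s(s+mt)=\beta^2(u_i+m\tau)=\alpha .$$
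This proves the claim and the theorem.
\end{proof}

\end{document}
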